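\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sg}{\Sigma}
\newcommand{\gb}{\bar g}
\newcommand{\gh}{\hat g}
\newcommand{\Nb}{\overline{\nabla}}
\newcommand{\G}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Necessary and Sufficient Equations\\ for Shells of Changing Causal Character}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known equations for thin shells of arbitrary causal character are necessary conditions. We show that, where the causal character changes, they are only the beginning of an infinite hierarchy, which we derive in every dimension $m+1\geq 4$. For analytic data the hierarchy and the Israel equations are {\em necessary and sufficient} for the shell to bound a vacuum region, however singular the set of null points may be. Near any non-degenerate null point we find the general analytic solution and prove that no equation follows from the preceding ones. At a transversal change from spacelike to timelike, the equations fix all the odd derivatives of the gravitational-wave part of the shell. On the convex side of such a change, all of them are already forced by the existence of a vacuum metric of class $C^6$.
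\end{abstract}

\section{Introduction}

A thin shell models matter or radiation concentrated on a hypersurface $\Sg$ that separates two spacetime regions $M^\pm$. Its equations go back to Israel \cite{I} when $\Sg$ is non-null, and to \cite{CD,BI} when it is null. A hypersurface need not keep its causal character, however. Signature-changing branes \cite{MSV} do not, and neither does the stationary limit surface of a Kerr black hole.

The geometry of such {\em general} shells was developed by Mars and Senovilla \cite{MS}, and their constraint equations by Mars \cite{M}. The shell is described by a symmetric tensor $y_{ab}$ on $\Sg$. Senovilla \cite{S} obtained all the relations between $y_{ab}$ and the jump of the Riemann tensor that follow from the distributional Bianchi identities. Later work includes a variational principle for general shells \cite{R}, an abstract formulation of the matching problem \cite{MM}, and junction conditions in other theories for shells of fixed causal character \cite{S26,B}.

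There remains the converse question. Given $M^-$ and a solution $y_{ab}$ of the shell equations, is there a region $M^+$, say a vacuum one, that produces this shell? For analytic non-null shells the Cauchy--Kovalevskaya theorem says that there is. For null hypersurfaces, existence is treated by Chru\'sciel and Cong \cite{CC} and by Mars and S\'anchez-P\'erez \cite{MSP}, who analyze the transverse expansion of the metric to all orders. We know of no answer for a shell whose causal character changes. The closest results concern holomorphic Cauchy problems: Leray and others \cite{L,GKL,CB} showed that the solution is in general ramified near a characteristic point of the initial hypersurface, and uniformized it. Obstructions are therefore to be expected.

This paper has three aims.
\begin{enumerate}
\item[(i)] To find equations for general shells that are sufficient as well as necessary. They form a sequence $(H_0),(H_1),\dots$ of conditions at the null points. Once the Weyl jumps are eliminated, the equations of \cite{S} amount to the Israel equations and $(H_0)$. The sequence is derived in section \ref{sec:eqs}, where its sufficiency for analytic data is proven with no genericity or symmetry assumption (Theorem \ref{th:main}).
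\item[(ii)] To solve them. Section \ref{sec:solution} parametrizes all analytic solutions near a non-degenerate null point by free data (Theorem \ref{th:goursat}). It also shows that each $(H_k)$ can be violated while the preceding ones hold (Corollary \ref{cor:indep}), so that no finite part of the hierarchy suffices.
\item[(iii)] To show that they are not an artifact of asking for an infinitely differentiable metric. Section \ref{sec:analysis} considers a transversal change of causal character. It identifies what each equation determines (Proposition \ref{prop:odd}) and proves that, on the convex side, the failure of any one of them excludes even a $C^6$ vacuum region (Theorem \ref{th:finite}). Analyticity is not needed for this.
\end{enumerate}
Section \ref{sec:concl} discusses the scope of the results. Two elementary computations are placed in an appendix.

\section{Basic formulas}\label{sec:basic}

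Let $(M^-,g^-)$ be a smooth ($C^\infty$) Lorentzian manifold of dimension $m+1\geq4$ with connected boundary $\Sg$. Choose a rigging $\ell$, that is, a transversal vector field along $\Sg$, pointing out of $M^-$. Let $n$ be the normal one-form with $n(\ell)=1$. We use the basis $\{\ell,e_a\}$, with $e_a$ tangent to $\Sg$, and label the direction $\ell$ by the index $r$. In this basis the components of the metric are $(\ell\cdot\ell),\ell_a,\gb_{ab}$, and those of its inverse are
$$
f:=n_\mu n^\mu,\qquad n^a,\qquad \gb^{ab}.
$$
Thus $\Sg$ is timelike where $f>0$, spacelike where $f<0$, and null on
$$
S:=\{f=0\}.
$$
Except in Remark \ref{rem:null}, {\em we assume that $S$ has empty interior}. For analytic $\Sg$ this only excludes the everywhere null case.

Put $K_{ab}=e^\mu_ae^\nu_b\nabla_\mu n_\nu$, $\varphi_a=n_\mu e_a^\nu\nabla_\nu\ell^\mu$ and $Y_{ab}=e^\mu_{(a}e^\nu_{b)}\nabla_\mu\ell_\nu$, and let $\Nb$ be the connection induced on $\Sg$ by projecting along $\ell$. The {\em data} are $(M^-,g^-,\ell)$ and a smooth symmetric tensor $y_{ab}$ on $\Sg$. A {\em filling} of the data is a Lorentzian collar $(M^+,g)$ with boundary $\Sg$ and an inward rigging, inducing the same $(\ell\cdot\ell),\ell_a,\gb_{ab}$ and such that
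$$
Y^+_{ab}=Y^-_{ab}+y_{ab}.
$$
It is of class $C^j$ if its metric and rigging are $C^j$ up to the boundary. We fix a constant $\Lambda$, write
$$
E^{\mu\nu}:=G^{\mu\nu}+\Lambda g^{\mu\nu},
$$
and call the filling {\em vacuum} if $E=0$. No field equations are imposed on $M^-$.

\subsection{The known equations}

Square brackets denote jumps, and a label $\Sg$ denotes the mean of the two sides. One has $[K_{ab}]=fy_{ab}$, and $2K_{ab}n^b=\pa_af$ on $S$ \cite{MS}. Senovilla's equations \cite{S}, valid for every smooth filling, are
\begin{align}
[R_{dcab}]&=K^\Sg_{db}y_{ca}-K^\Sg_{da}y_{cb}-y_{da}K^\Sg_{cb}+y_{db}K^\Sg_{ca},\label{sen1}\\
-[R_{rcab}]&=\Nb^\Sg_ay_{bc}-\Nb^\Sg_by_{ac}+y_{ca}\varphi^\Sg_b-y_{cb}\varphi^\Sg_a.\label{sen2}
\end{align}
The singular part of the contravariant Einstein tensor is tangent to $\Sg$, with components
\begin{equation}
\G^{ab}(y)=2n^{(a}y^{b)}_cn^c-fy^{ab}+y^c_c\,(f\gb^{ab}-n^an^b)-\gb^{ab}n^cn^dy_{cd},\label{G}
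\end{equation}
where indices are raised with $\gb^{ab}$. Contractions of (\ref{sen1})--(\ref{sen2}) give \cite{M,S}
\begin{equation}
\G^{ab}K^\Sg_{ab}=[G^{rr}],\qquad \Nb^\Sg_a\G^{ab}+\varphi^\Sg_a\G^{ab}=-[G^{rb}].\label{israel}
\end{equation}
By the {\em Israel equations} we mean (\ref{israel}) with the value $[G^{r\mu}]=-\Lambda g^{r\mu}-G_-^{r\mu}$ appropriate to a vacuum filling. They say that $E^{r\mu}|_\Sg=0$ for one, and then for every, filling.

\subsection{Geodesic and adapted coordinates}

Let $r\geq0$ be the affine parameter of the geodesics of a filling with initial velocity $\ell$. The geodesic equation $\pa_rg_{r\mu}=\frac12\pa_\mu g_{rr}$ gives
\begin{equation}
g=(\ell\cdot\ell)\,dr^2+\big(2\ell_a+r\,\pa_a(\ell\cdot\ell)\big)dr\,dx^a+h_{ab}(r,x)\,dx^adx^b .\label{geod}
\end{equation}
Set $Y^{(j)}:=\frac12\pa_r^jh|_\Sg$. Any $h$ with $h|_\Sg=\gb$ and $Y^{(1)}=Y^-+y$ defines a filling.

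Near a point $p\in S$ this form can be simplified. Take a function $v$ on $\Sg$ with $n^a\pa_av\neq0$ at $p$, so that its level sets are spacelike near $p$. Take $\ell$ null and orthogonal to them, with $\ell_a=\pa_av$; this fixes the sign of $v$. Choose the other coordinates $x^A$ on $\Sg$ constant along $n^a$, and put the origin at $p$. In these {\em adapted coordinates}, which are the affine-null coordinates of \cite{W},
\begin{equation}
g=2\,dr\,dv-F\,dv^2+q_{AB}(dx^A+U^Adv)(dx^B+U^Bdv),\qquad F|_\Sg=f,\quad U^A|_\Sg=0,\label{adapted}
\end{equation}
\begin{equation}
g^{-1}=\pa_r\otimes L+L\otimes\pa_r+q^{AB}\pa_A\otimes\pa_B,\qquad L:=\pa_v-U^A\pa_A+\tfrac12F\pa_r .\label{inverse}
\end{equation}
With $\tr y=q^{AB}y_{AB}$, formula (\ref{G}) becomes
\begin{equation}
\G^{vv}=-\tr y,\qquad \G^{vA}=q^{AB}y_{vB},\qquad \G^{AB}=-fy^{AB}+(f\tr y-y_{vv})\,q^{AB}.\label{Gad}
\end{equation}
We denote the trace-free part of $y_{AB}$ by $z_{AB}$. It has $(m+1)(m-2)/2$ components. At null points it drops out of $\G^{ab}$ and describes an impulsive gravitational wave \cite{BI,S}.

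\section{Field equations of higher order for general shells}\label{sec:eqs}

\subsection{Derivation of the hierarchy}

To remain independent of any particular theory, we prescribe a smooth $T^{ab}(r,x)$ and ask for a filling (\ref{geod}) with
\begin{equation}
E^{ab}=T^{ab}.\label{evol}
\end{equation}
Every smooth filling solves (\ref{evol}) for some $T^{ab}$.

Second $r$-derivatives enter $E^{ab}$ only through $\frac12\G^{ab}(\pa_r^2h)$, with the coefficients in (\ref{G}) evaluated at $(r,x)$; this is the origin of (\ref{G}). Define
$$
\Pc_{ab}(B):=\gb_{ac}\gb_{bd}B^{cd}-\frac1{m-1}\,\gb_{ab}\,\gb_{cd}B^{cd}.
$$
Then
\begin{equation}
\Pc\circ\G=-f\,\mathrm{Id},\qquad \G\circ\Pc=-f\,\mathrm{Id}.\label{PG}
\end{equation}
The first identity is in \cite{S}: it says that the singular Ricci tensor has tangential part $-fy_{ab}$. The second follows when $f\neq0$, since the maps are then invertible, and for $f=0$ by continuity in the matrix $g_{\mu\nu}$.

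Suppose that $Y^{(1)},\dots,Y^{(k+1)}$ are known smooth tensors. Let $g_{(k)}$ be the metric (\ref{geod}) with $h=\gb+2\sum_{j=1}^{k+1}r^jY^{(j)}/j!$, and put
\begin{equation}
B_k^{ab}:=\pa_r^k\big(E^{ab}[g_{(k)}]-T^{ab}\big)\big|_\Sg,\qquad \Omega_k:=\Pc(B_k).\label{Omega}
\end{equation}
The $k$-th $r$-derivative of (\ref{evol}) on $\Sg$ reads $\G(Y^{(k+2)})+B_k=0$. By (\ref{PG}), and because $f\neq0$ on a dense set, this is equivalent to
\begin{equation}
f\,Y^{(k+2)}=\Omega_k .\label{rec}
\end{equation}
Away from $S$ this merely defines $Y^{(k+2)}$. At $S$ it is a condition on the shell:
\begin{equation}
\boxed{\ \Omega_k/f\ \text{ extends smoothly to }\Sg .\ }\tag{$H_k$}
\end{equation}
If $(H_k)$ holds, (\ref{rec}) fixes $Y^{(k+2)}$ and $(H_{k+1})$ can be formed. Hence, for given $M^-$ and $T^{ab}$, each $(H_k)$ is a condition on $y_{ab}$ alone.

In adapted coordinates, $\Omega_k|_S$ has only $AB$ components and is trace-free. Where $df\neq0$, $(H_k)$ therefore consists of the $(m+1)(m-2)/2$ equations $\Omega_k|_S=0$. Where $df=0$ it restricts derivatives of $\Omega_k$ as well.

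\subsection{Remarks and alternative forms of the equations}\label{sec:remarks}

In this subsection $T^{ab}=0$.

\begin{enumerate}
\item The contracted Bianchi identity reads $\pa_rE^{r\nu}=-\pa_aE^{a\nu}+(\text{terms linear in }E)$ for any causal character. By induction on the order of vanishing,
\begin{equation}
E^{ab}=O(r^k),\quad E^{r\mu}|_\Sg=0\qquad\Longrightarrow\qquad E^{r\mu}=O(r^{k+1}).\label{bianchi}
\end{equation}
So, for $k\geq1$, the Israel equations and $(H_0),\dots,(H_{k-1})$ hold if and only if some smooth filling has $E=O(r^k)$. In particular, their validity does not depend on the rigging or the coordinates. When they hold, trace reversal shows that the tensor $Q_{\mu\nu}:=R_{\mu\nu}-\frac{2\Lambda}{m-1}g_{\mu\nu}$ of $g_{(k)}$ satisfies
\begin{equation}
Q_{\mu\nu}=O(r^k),\qquad Q_{ab}=\frac{r^k}{k!}(\Omega_k)_{ab}+O(r^{k+1}).\label{Q}
\end{equation}

\item Every smooth tensor along $\Sg$ that has the Riemann symmetries and solves (\ref{sen1})--(\ref{sen2}) is the curvature jump of some filling. Indeed, the only components not fixed by those equations are $R^+_{rarb}=-Y^{(2)}_{ab}+\dots$, where the dots are independent of $Y^{(2)}$, and $Y^{(2)}$ can be chosen at will. Thus the equations of \cite{S} are complete as relations between $y_{ab}$ and the curvature jump. It also follows that they can be solved with the Einstein jump of a vacuum filling exactly when some filling has $E|_\Sg=0$, that is, {\em exactly when the Israel equations and $(H_0)$ hold}.

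\item In that case (\ref{sen1}), (\ref{sen2}) and the trace relation
\begin{equation}
fR_{rarb}=\frac{2\Lambda}{m-1}\gb_{ab}-n^c(R_{racb}+R_{rbca})-\gb^{cd}R_{cadb}\label{alpha}
\end{equation}
express the whole Riemann tensor of $g_{(1)}$ along $\Sg$ in terms of the data. In adapted coordinates, the Bianchi identities give on $S$
\begin{align*}
\nabla_rR_{AB}-\nabla_BR_{Ar}&=\nabla_rR_{vArB}+\nabla_vR_{rArB}+q^{CD}\nabla_CR_{DArB},\\
\nabla_rR_{vArB}&=\nabla_vR_{rArB}-\nabla_AR_{rvrB}.
\end{align*}
Here $\nabla_BR_{Ar}=0$ and $\nabla_rR_{AB}=(\Omega_1)_{AB}$ by (\ref{Q}). Where $df\neq0$, the first new equation $(H_1)$ is therefore
\begin{equation}
2\nabla_vR_{rArB}+q^{CD}\nabla_CR_{DArB}-\nabla_AR_{rvrB}=0\qquad\text{on }S,\label{H1}
\end{equation}
in which every derivative is tangent to $\Sg$. The components $R_{rArB}$ have boost weight $-2$ and play no role for null shells \cite{S}. Here (\ref{alpha}) ties them to $y_{ab}$, and their Bianchi identity becomes an equation for the shell.
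\end{enumerate}

\subsection{Sufficiency of the hierarchy}

Let the data and $T^{ab}$ be analytic, and assume every $(H_k)$. We show that the series $\sum r^jY^{(j)}/j!$ converges near each $p\in\Sg$. For $p\notin S$ this is the Cauchy--Kovalevskaya theorem, so let $p\in S$. As in Hartogs' extension theorem, the idea is to go around $S$ in the complex domain.

Choose coordinates $(\zeta,x')$ on $\Sg$, centered at $p$, with $f(\zeta,0)\not\equiv0$. Each $Y^{(j)}$ is analytic near $p$. Indeed, if $\Omega_k$ is analytic, $(H_k)$ makes its Taylor series at $p$ formally divisible by that of $f$. Weierstrass division holds, with unique quotient and remainder, both for formal and for convergent series. The quotient therefore converges, and it equals $Y^{(k+2)}$ where $f\neq0$, hence near $p$.

The neighborhood so obtained depends on $j$, and we need a common one. Complexify, and choose a small closed disc $D\ni0$ in which $f(\cdot,0)$ vanishes only at $0$. Then choose a small closed polydisc $D'\ni0$ such that $f\neq0$ on the compact set $\pa D\times D'$. By (\ref{Omega}) and (\ref{rec}), $Y^{(j)}=N_j/f^{a_j}$ for some integer $a_j$, with $N_j$ holomorphic near $D\times D'$. Define
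\begin{equation}
\widetilde Y^{(j)}(\zeta,x'):=\frac1{2\pi i}\oint_{\pa D}\frac{Y^{(j)}(\xi,x')}{\xi-\zeta}\,d\xi ,\label{cauchy}
\end{equation}
which is holomorphic in the interior of $D\times D'$. For $x'$ close enough to $0$, all zeros of $f(\cdot,x')$ in $D$ lie in the neighborhood of $p$ where $Y^{(j)}$ is holomorphic. For those $x'$ we get $\widetilde Y^{(j)}=Y^{(j)}$. By the identity theorem $f^{a_j}\widetilde Y^{(j)}=N_j$ throughout the interior, so (\ref{cauchy}) represents $Y^{(j)}$ there.

At points of $\pa D\times D'$, (\ref{PG}) allows us to solve (\ref{evol}) for $\pa_r^2h$. The Cauchy--Kovalevskaya theorem gives a holomorphic solution near each such point, and its Taylor coefficients in $r$ obey (\ref{rec}). By compactness, $|Y^{(j)}|\leq C^jj!$ on $\pa D\times D'$ for some $C$. Then (\ref{cauchy}) gives $|Y^{(j)}|\leq2C^jj!$ on $\frac12D\times D'$, which proves convergence.

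The local sums agree on overlaps, because the $Y^{(j)}$ are tensors on $\Sg$. They solve (\ref{evol}) to all orders in $r$, hence exactly. If $T^{ab}=0$ and the Israel equations hold, (\ref{bianchi}) gives $E=0$. Together with the necessity of (\ref{rec}), this proves:

\begin{theorem}\label{th:main}
Let the data and $T^{ab}$ be analytic, with $\Sg$ not everywhere null. The following are equivalent:
\begin{enumerate}
\item[(a)] $(H_k)$ holds for every $k\geq0$;
\item[(b)] there is a smooth filling that solves (\ref{evol});
\item[(c)] there is an analytic filling that solves (\ref{evol}).
\end{enumerate}
In the form (\ref{geod}), the analytic filling is unique near $\Sg$. In particular, a smooth vacuum filling exists if and only if the Israel equations and all the $(H_k)$ with $T^{ab}=0$ hold.
\end{theorem}

\section{The general solution near a null point}\label{sec:solution}

Call $p\in S$ {\em non-degenerate} if the trace $\theta$ of $K_{ab}$ on some spacelike hyperplane of $T_p\Sg$ is non-zero. Replacing an orthonormal basis $e_A$ of the hyperplane by $e_A+a_An$ changes $\theta$ into
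$$
\theta+\sum_Aa_A\,e_A(f)+\tfrac12|a|^2\,n(f).
$$
So $p$ is degenerate only if $df$ and the null expansion both vanish at $p$. Every simple zero of $f$ is non-degenerate. So are the null points of the stationary limit surface of a rotating subextremal Kerr black hole. There the surface touches the totally geodesic horizon, and separates from it quadratically in the polar angle.

Let $M^-$ be analytic, let $p$ be non-degenerate, and take analytic adapted coordinates in which $\theta=q^{AB}K^-_{AB}\neq0$ at $p$. We now treat $y_{ab}$ as unknown and solve (\ref{evol}) and the Israel equations together.

\subsection{Reduction to a Goursat problem}

Write the matrix $q$ as $\exp(\omega\mathbf 1+s)$, with $s$ symmetric and trace-free, and put $\psi=(\omega,U^A)$. The symbol $\hh$ will stand for any analytic function of the coordinates, of $\psi,s,F$ and their first derivatives, and of the second derivatives $\pa_A\pa_r$ and $\pa_A\pa_B$ of $\psi$ and $s$.

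The vectors dual to $dv$ and $dx^A+U^Adv$ are $\pa_r$ and $q^{AB}\pa_B$. Hence (\ref{evol}) prescribes $E_{rr}$, $E_{rA}$ and $E_{AB}$. By formulas (\ref{ricci}) in the appendix, it is equivalent to a system
\begin{equation}
\pa_r\pa_vs=-\tfrac12F\,\pa_r^2s+\hh,\qquad \pa_r^2\psi=\hh,\qquad \pa_r^2F=-2(m-2)\,\pa_r\pa_v\omega+\hh .\label{bulk}
\end{equation}

Let $\psi_1,s_1,F_1$ be the first $r$-derivatives on $\Sg$. They are related by known invertible affine maps to $(\tr y,y_{vA})$, $z_{AB}$ and $y_{vv}$, respectively. By (\ref{Gad}) and $K^\Sg=K^-+\frac12fy$, the scalar equation in (\ref{israel}) is affine in $y_{vv}$, with coefficient $-(\theta+f\tr y)$. This is non-zero at $p$ whatever $y$ is. In the vector equation, the only $v$-derivatives of unknowns are $\pa_v\G^{vv}$ and $\pa_v\G^{vA}$. The Israel equations are therefore equivalent to
\begin{equation}
F_1=\Phi(v,x,\psi_1,s_1),\qquad \pa_v\psi_1=\hh|_\Sg,\label{bdry}
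\end{equation}
with $\Phi$ analytic. The first equation has been used to remove $\pa_AF_1$ from the second.

\subsection{Solution of the Goursat problem}

The values of $\psi,s,F$ on $\Sg$ are given by $\gb$. Prescribe also $s$ on $\{v=0\}$ and $\psi_1$ on $\{r=v=0\}$, and put
$$
s^0=s(0,v,x)+s(r,0,x)-s(0,0,x),\qquad \psi^0=\psi|_\Sg+r\,\psi_1|_{v=0}.
$$
We use the classical majorant method for Goursat problems \cite{G,Wa}, adjusted to the boundary system (\ref{bdry}). Let $I_r,I_v$ denote integration from $r=0$ and from $v=0$. Take as unknowns $W_1=\pa_r\pa_vs$, $W_2=\pa_r^2\psi$, $W_3=\pa_v\psi_1$ (independent of $r$) and $W_4=\pa_r^2F$, so that
\begin{equation}
s=s^0+I_rI_vW_1,\qquad \psi=\psi^0+I_r^2W_2+I_rI_vW_3,\qquad F=f+r\,\Phi+I_r^2W_4 .\label{ansatz}
\end{equation}
Then (\ref{bulk}) and (\ref{bdry}) become a fixed-point equation $W=\Psi(W)$.

The values at $p$ of the arguments of $\hh$ and $\Phi$ do not depend on $W$, and $F(p)=0$. Moreover, $\pa_r\pa_v\psi=W_3+\pa_vI_rW_2$. So $\Psi_1,\Psi_2,\Psi_3$ at $p$ are independent of $W$, while $\Psi_4$ at $p$ depends only on $W_3(p)$. There is thus a unique constant $W^0$ with $\Psi(W^0)(p)=W^0$, and every solution has $W(p)=W^0$.

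Use the Banach algebra norm (\ref{norm}) of the appendix, which depends on a small parameter $\varepsilon$. Then $\|\Psi(W^0)-W^0\|=O(\varepsilon)$. For $W$ in a ball of fixed radius about $W^0$, (\ref{ansatz}) and (\ref{ops}) give the following.
\begin{itemize}
\item Each argument of $\Phi$ and $\hh$ is within $O(\varepsilon)$ of its value at $p$, and is Lipschitz in $W$ with constant $O(\varepsilon)$. This is because $W$ always enters through at least one factor $I_r$, $I_v$, $\pa_AI_r$, $\pa_AI_v$ or $r$, the other factors being bounded. For instance, $\pa_vF$ contains $r\,\pa_v\Phi$, and $\pa_v\Phi$ is affine in $W_3$ and $W_1|_\Sg$.
\item The term $\pa_r^2s=\pa_r^2s^0+\pa_rI_vW_1$ is bounded, with Lipschitz constant at most $1$. Since $\|F\|=O(\varepsilon)$, the product $F\pa_r^2s$ has Lipschitz constant $O(\varepsilon)$.
\item The term $\pa_r\pa_v\omega$ occurs only in $\Psi_4$. It is linear in $W_2,W_3$, with norm at most $1$ in each.
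\end{itemize}
Give $W$ the norm $\max(\|W_1\|,\|W_2\|,\|W_3\|,\eta\|W_4\|)$, with $\eta=1/(16m)$. On the unit ball about $W^0$, $\Psi$ has Lipschitz constant at most $4(m-2)\eta+O(\varepsilon)<\frac12$. For small $\varepsilon$ it is a contraction of that ball into itself. Any analytic solution lies in the ball for small $\varepsilon$, which gives uniqueness. We have proven:

\begin{theorem}\label{th:goursat}
Let $M^-$ and $T^{ab}$ be analytic, and let $p$ be a non-degenerate null point, with adapted coordinates as above. Prescribe analytically
\begin{itemize}
\item the conformal class of $q_{AB}$ on the null hypersurface $\{v=0\}$, equal to that of $\gb_{AB}$ at $r=0$;
\item the surface density and current $\G^{vv},\G^{vA}$ on the section $\{v=0\}$ of $\Sg$.
\end{itemize}
There is a unique germ at $p$ of an analytic metric (\ref{adapted}) that takes these values, induces $\gb$, and satisfies $E^{ab}=T^{ab}$ and $E^{r\mu}|_\Sg=0$.
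\end{theorem}

For $T^{ab}=0$ the metric is vacuum, by (\ref{bianchi}). By Theorem \ref{th:main}, these free data are then in one-to-one correspondence with the analytic germs $y_{ab}$ that solve the Israel equations and the entire hierarchy near $p$.

From now on, $\Omega_k$ and $(H_k)$ refer to the vacuum problem. Let $Z_{ab}$ be analytic on $\Sg$ with $Z_{va}=0$ and $q^{AB}Z_{AB}=0$, and apply Theorem \ref{th:goursat} with $T^{ab}=r^kZ^{ab}/k!$. The resulting metric has $E^{ab}=O(r^k)$, so its $y_{ab}$ solves $(H_j)$ for $j<k$. At order $k$ we have $\G^{ab}(Y^{(k+2)})+B_k^{ab}=Z^{ab}$. Applying $\Pc$ gives $\Omega_k=Z+fY^{(k+2)}$. Hence:

\begin{corollary}\label{cor:indep}
Let $M^-$ be analytic and $p$ a non-degenerate null point. For every $k\geq0$ and every such $Z$, there is an analytic $y_{ab}$ near $p$ that solves the Israel equations and $(H_j)$ for $j<k$, and has $\Omega_k=Z$ modulo $f$. Thus no $(H_k)$ follows from the preceding equations. For $k\geq1$ and $Z(p)\neq0$, this shell solves all of (\ref{sen1})--(\ref{sen2}) with the Einstein jump of a vacuum filling, but it has no smooth vacuum filling near $p$.
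\end{corollary}

\begin{remark}\label{rem:null}
For an everywhere null analytic shell, the equations of \cite{S} do suffice locally, as expected from \cite{CC,MSP}. To see it, take $\psi_1$ and $F_1$ from the given $y_{ab}$ and drop (\ref{bdry}). Choose $s$ on $\{v=0\}$ with the given $s_1$, and solve (\ref{bulk}) by the same contraction. On $\Sg$, the first equation in (\ref{bulk}) is a Cauchy--Kovalevskaya system for $s_1$. The given $s_1$ also solves it, so the two agree. The new equations are thus due to the {\em change} of causal character.
\end{remark}

\section{Analysis at a transversal change of causal character}\label{sec:analysis}

Let the data be smooth, and suppose that $c:=-n^a\pa_af\neq0$ at $p\in S$. Near $p$, $S$ is then a spacelike submanifold separating the spacelike and timelike parts of $\Sg$. Take adapted coordinates with $S=\{v=0\}$, so that $f=-c(x)v+O(v^2)$.

We call $M^+$ {\em convex} at $p$ if $c>0$. Since $K_{ab}n^an^b=-c/2$, this means that the null geodesic tangent to $\Sg$ at $p$ bends away from $M^+$. Exchanging the sides reverses the sign of $c$, so exactly one side is convex.

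A model explains what follows. Let $F=-cv$ with $c$ constant, and consider the two-dimensional wave equation $L\pa_r\phi=0$ with $\phi=0$ and $\pa_r\phi=z(v)$ on $\Sg$. Then $\pa_r\phi$ is constant on the light rays $r+cv^2/4=\text{const}$. For $c>0$ these rays join the points $\pm v$ of $\Sg$ through $M^+$, so $z$ must be even. Relations of this kind along characteristic chords are classical \cite{J}.

\subsection{What each equation determines}

Say that a field $X$ on $\Sg$ has {\em height} at most $d$ if each $\pa_v^iX|_S$ is determined by $M^-$ and by the fields $\pa_v^jy|_S$ with $j\leq i+d$, including their derivatives along $S$. Sums, products and $\pa_A$ preserve such a bound. Both $\pa_v$ and division by $f$ raise it by one.

The tensor $B_k$ contains at most one derivative of $Y^{(k+1)}$, and at most two of the earlier coefficients. By induction on (\ref{rec}), $Y^{(j)}$ has height at most $2j-2$. Let $z_j$ be the trace-free part of $Y^{(j)}_{AB}$. By the formula for $R_{AB}$ in (\ref{ricci}), the trace-free part of $(\Omega_k)_{AB}$ is
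$$
-2\pa_vz_{k+1}+(\text{terms of height at most }2k).
$$
Write $z_{j,i}$ for the coefficient of $v^i$ in the Taylor series of $z_j$. The coefficient of $v^{i+1}$ in (\ref{rec}) gives
$$
z_{j+1,i}=\frac{2(i+2)}{c}\,z_{j,i+2}+\dots,
$$
where the dots involve fewer than $2j+i$ $v$-derivatives of $y$. Iterating,
$$
\Omega_k|_S=-2z_{k+1,1}+\dots=-2\,(2/c)^k\,(2k+1)!!\;z_{1,2k+1}+\dots
$$
Since $(2k+1)!=2^kk!\,(2k+1)!!$, we obtain:

\begin{proposition}\label{prop:odd}
At a transversal change of causal character, if $(H_j)$ holds for $j<k$, then
$$
(\Omega_k)_{AB}\big|_S=-\frac{2}{k!\,c^k}\,\pa_v^{2k+1}z_{AB}\big|_S+(\text{terms with at most $2k$ $v$-derivatives of }y).
$$
Thus $(H_k)$ fixes the derivative of order $2k+1$ of the gravitational-wave part $z_{AB}$ across $S$, in terms of lower derivatives of $y_{ab}$.
\end{proposition}

\subsection{Fillings of finite differentiability}

The derivation of $(H_k)$ used $k+2$ derivatives of the metric. We now show that on the convex side a fixed number is enough for all $k$.

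Let $g$ be a $C^6$ vacuum filling over a neighborhood of $p$ in which $c>0$. Its geodesic flow is $C^5$, so $g$ is $C^4$ in adapted coordinates. The Israel equations hold. For $k\leq2$, (\ref{rec}) holds with $Y^{(k+2)}$ continuous. Successively, then, $\Omega_k|_S=0$ and $Y^{(k+2)}$ is smooth.

Let $k\geq3$, and assume $(H_j)$ for $j<k$ on the neighborhood. The smooth metric $\gh:=g_{(k)}$ has the same $3$-jet as $g$ on $\Sg$, and it satisfies (\ref{Q}). Suppose that some component $(\Omega_k)_{AB}$ is non-zero at a point of $S$, which we take as origin. Fix a box $0\leq r\leq\delta$, $|v|\leq\delta$, $|x|\leq2\delta$ on which this component satisfies, for one choice of sign,
\begin{equation}
\pm\,\hat Q_{AB}\geq r^k/C .\label{lower}
\end{equation}
Hats refer to $\gh$. Constants $C$ are independent of the small parameter $\sigma$ introduced next.

\subsubsection{A thin region}

Put $u=r-\frac12\int_0^vf\,dv$. For small $\delta$, convexity makes $u$ comparable to $r+v^2$ on the box. Also $\hat Lu=O(u)$ and $\pa_Au=O(u)$. For a constant $b>0$ let
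$$
w=u+\sigma^2\big(|x|^2/\delta^2-bv\big),
$$
and let $\D$ be the part of the box where $w\leq\sigma^2$. On $\D$ we have $u\leq\sigma^2(1+b|v|)$. For small $\sigma$ this gives
$$
u\leq2\sigma^2,\qquad r=O(\sigma^2),\qquad v=O(\sigma),\qquad |x|^2\leq2\delta^2 .
$$
So $\D$ is bounded only by $\Sg$ and $\{w=\sigma^2\}$, and its coordinate volume is $|\D|=O(\sigma^3)$. Since $\pa_rw=1$, it is a union of $r$-segments starting on $\Sg$. On $\D$,
\begin{equation}
|\hat Lw+b\sigma^2|+|\pa_Aw|\leq C_0\sigma^2,\label{Lw}
\end{equation}
with $C_0$ independent of $b$. Fix $b>C_0$. By (\ref{inverse}), for small $\sigma$ the differentials of $w$ and of $t:=r-v$ are $\gh$-timelike on $\D$, with the same time orientation.

In the rest of this section $\|\cdot\|$ is the norm of $L^2(\D)$. We have
\begin{align}
\|\phi\|&\leq C\sigma^2\|\pa_r\phi\|&&\text{if }\phi|_\Sg=0,\label{poinc}\\
\|\pa\phi\|&\leq C\sigma\|\hat\Box\phi\|&&\text{if }\pa\phi|_\Sg=0.\label{energy}
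\end{align}
The first follows by integrating along $r$. For the second, let $\Theta^{\mu\nu}$ be the $\gh$-energy-momentum tensor of the scalar $\phi$. The current $e^{-t/\sigma}\Theta^{\mu\nu}\pa_\nu t$ has no flux through $\Sg$, and non-negative outward flux through $\{w=\sigma^2\}$. Its divergence is at most
$$
e^{-t/\sigma}\Big(-\frac{|\pa\phi|^2}{C\sigma}+C|\pa\phi|^2+C|\pa\phi|\,|\hat\Box\phi|\Big).
$$
As $t/\sigma$ is bounded on $\D$, integration gives (\ref{energy}) for small $\sigma$.

\subsubsection{Comparison of the two metrics}

We couple a wave equation for the curvature to transport equations for a frame, a device familiar from unique continuation arguments such as \cite{AIK}. Take a smooth orthonormal coframe along $\Sg$, and transport it parallelly along $\pa_r$ with each metric. For $g$, let $\vartheta^i_\mu$ be the coframe, $\Gamma^i{}_{j\mu}$ the connection forms and $\Rc^i{}_{jkl}$ the frame components of the curvature. All of these are $C^2$. We have $\Gamma^i{}_{jr}=0$, and $\vartheta^i_r=\hat\vartheta^i_r$ is independent of $r$. Cartan's equations give
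\begin{equation}
\pa_r\vartheta^i_\mu=\pa_\mu\vartheta^i_r+\Gamma^i{}_{j\mu}\vartheta^j_r,\qquad
\pa_r\Gamma^i{}_{j\mu}=\Rc^i{}_{jkl}\,\vartheta^k_r\vartheta^l_\mu .\label{cartan}
\end{equation}
For any $C^4$ metric, the Bianchi identities express $\nabla^\lambda\nabla_\lambda R_{\alpha\beta\mu\nu}$ as terms quadratic in the curvature plus second covariant derivatives of the Ricci tensor. The latter vanish for $g$, and are $O(r^{k-2})$ for $\gh$ by (\ref{Q}).

Let $a=(\vartheta-\hat\vartheta,\Gamma-\hat\Gamma)$ and $\phi=\Rc-\hat\Rc$. Both vanish on $\Sg$ together with their first derivatives. Subtracting the equations for the two metrics, and using that $\pa^2\Rc$ is bounded, we find
\begin{align*}
|\pa_ra|+|\pa_r\pa a|&\leq C\big(|a|+|\pa a|+|\phi|+|\pa\phi|\big),\\
|\hat\Box\phi|&\leq C\big(|a|+|\pa a|+|\phi|+|\pa\phi|\big)+Cr^{k-2}.
\end{align*}
For small $\sigma$, the first line and (\ref{poinc}) give $\|a\|+\|\pa a\|+\|\phi\|\leq C\sigma^2\|\pa\phi\|$. The second line and (\ref{energy}) then give
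$$
\|\pa\phi\|\leq C\sigma^{2k-3}|\D|^{1/2},\qquad \|a\|+\|\pa a\|\leq C\sigma^{2k-1}|\D|^{1/2}.
$$
By (\ref{cartan}), $\pa_r(\vartheta-\hat\vartheta)=(\Gamma-\hat\Gamma)\vartheta_r$. Applying (\ref{poinc}) to $\vartheta-\hat\vartheta$ and to its first derivatives gains a further $\sigma^2$. The difference $d:=g-\gh$ thus satisfies
\begin{equation}
\|d\|+\|\pa d\|\leq C\sigma^{2k+1}|\D|^{1/2}.\label{close}
\end{equation}

\subsubsection{Averaging along the light rays}

Subtract formula (\ref{RAB}) of the appendix for the two metrics. Since $g$ is vacuum and $\pa^2g$ is bounded,
$$
\hat Q_{AB}=\hat L\,\pa_rd_{AB}-\beta_{AB}^{C\mu}(\gh)\cdot\pa_C\pa_\mu d+O(|d|+|\pa d|).
$$
Multiply by $\chi:=1-w/\sigma^2\geq0$, integrate over $\D$, and move $\hat L$ and $\pa_C$ off $d$ by parts. There are no boundary terms, because $\chi=0$ on $\{w=\sigma^2\}$ and $\pa d=0$ on $\Sg$. The function $\chi$ is bounded, and by (\ref{Lw}) so are $\hat L\chi$ and $\pa_C\chi$. Hence (\ref{close}) yields
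$$
\Big|\int_\D\chi\,\hat Q_{AB}\Big|\leq C\sigma^{2k+1}|\D|\leq C\sigma^{2k+4}.
$$
On the other hand, $\chi\geq\frac14$ on the set $\sigma^2/8\leq r\leq\sigma^2/4$, $|v|\leq\sigma/C$, $|x|\leq\delta/2$. By (\ref{lower}), the same integral has absolute value at least $\sigma^{2k+3}/C$. This is a contradiction as $\sigma\to0$. So $\Omega_k|_S=0$, which completes the induction.

If the data are analytic, Theorem \ref{th:main} now provides an analytic vacuum filling. Taking it as $\gh$ removes the term $r^{k-2}$ from the comparison, and gives $d=0$ on $\D$ for small $\sigma$. In summary:

\begin{theorem}\label{th:finite}
Let the data be smooth, and let $p$ be a null point with $n^a\pa_af<0$. If there is a $C^6$ vacuum filling near $p$, then the Israel equations and all the $(H_k)$ hold near $p$. If the data are analytic, such a filling exists if and only if these equations hold near $p$, and it is then isometric near $p$ to the analytic one.
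\end{theorem}

Convex points are non-degenerate, so Corollary \ref{cor:indep} applies to them. For every $k$ there are therefore analytic shells that admit fillings with $E=O(r^k)$, and yet bound no $C^6$ vacuum region. This already happens when $M^-$ is flat: take $g^-=2\,dr\,dv+v\,dv^2+\delta_{AB}dx^Adx^B$ on $r\leq0$.

\section{Concluding remarks}\label{sec:concl}

For analytic shells of constant causal character, the equations of \cite{S} decide locally whether a vacuum region exists behind the shell. When the character changes, they must be supplemented by $(H_1),(H_2),\dots$, and the enlarged system is both necessary and sufficient. We close with three comments on the scope of these results.

\begin{enumerate}
\item With $T^{ab}$ left free, the $(H_k)$ are geometric relations between $y_{ab}$ and the transverse derivatives of the Einstein tensor. They hold for every smooth filling, in any theory based on a Lorentzian metric. An equation of state for the shell, or equations for bulk matter, would be further conditions.

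\item For smooth data satisfying the equations, Borel's lemma gives a filling that is vacuum to infinite order on $\Sg$. We claim an exact filling only for analytic data. Some such restriction is natural, as the Cauchy problem on the timelike part of $\Sg$ is not well posed in the smooth class.

\item Theorem \ref{th:main} covers degenerate null points, but Theorem \ref{th:goursat} and Corollary \ref{cor:indep} do not. Theorem \ref{th:finite} concerns only the convex side. In the model of section \ref{sec:analysis} with $c<0$, the datum $z=v^{2k+1}$, $k\geq1$, has a solution of class $C^{k+1}$ that is singular on the light ray tangent to $\Sg$. We expect, but have not proven, that on the concave side a violation of $(H_k)$ likewise produces a gravitational wave front issuing from $S$.
\end{enumerate}

\appendix
\section{Appendix}

\subsection*{Second-order terms of the Ricci tensor}

Up to terms with at most first derivatives of the metric,
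$$
2R_{\mu\nu}\simeq g^{\rho\lambda}\big(\pa_\rho\pa_\mu g_{\lambda\nu}+\pa_\rho\pa_\nu g_{\lambda\mu}-\pa_\rho\pa_\lambda g_{\mu\nu}\big)-\pa_\mu\pa_\nu\log|\det g| .
$$
For (\ref{adapted}), the $g_{r\mu}$ are constant, $g^{vv}=g^{vA}=0$, and $\log|\det g|=(m-1)\omega$. With $\hh$ as in section \ref{sec:solution}, this gives
\begin{equation}
\begin{aligned}
2R_{rr}&=-(m-1)\,\pa_r^2\omega+\hh,\\
2R_{rA}&=q_{AB}\,\pa_r^2U^B+\hh,\\
2R_{AB}&=-2\pa_r\pa_vq_{AB}-F\pa_r^2q_{AB}+\hh,\\
2(R_{rv}-U^AR_{rA})&=-\pa_r^2F-(m-1)\,\pa_r\pa_v\omega+\hh .
\end{aligned}\label{ricci}
\end{equation}
Since $E_{rr}=R_{rr}$ and $E_{rA}=R_{rA}$, the first two lines give the equation for $\psi$ in (\ref{bulk}). The trace-free part of the third gives the equation for $s$, because the differential of $\exp$ maps trace-free symmetric matrices isomorphically onto $q$-trace-free ones. The equation for $F$ comes from $q^{AB}E_{AB}$, on using
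$$
R=FR_{rr}+2(R_{rv}-U^AR_{rA})+q^{AB}R_{AB}
$$
and $\pa_r^2\omega=\hh$. The third line of (\ref{ricci}) can also be written as
\begin{equation}
R_{AB}=-L\,\pa_rq_{AB}+\beta_{AB}^{C\mu}(g)\cdot\pa_C\pa_\mu g+\gamma_{AB}(g,\pa g),\label{RAB}
\end{equation}
with $\beta$ and $\gamma$ smooth functions of the indicated arguments.

\subsection*{A Banach algebra of analytic germs}

Put $\rho_r=\rho_v=\varepsilon^2$ and $\rho_A=\varepsilon$. For a power series $\phi$ at $p$, define
\begin{equation}
\|\phi\|=\sum_\alpha|\pa^\alpha\phi(p)|\,\frac{\rho^\alpha}{|\alpha|!},\label{norm}
\end{equation}
taking the maximum over components for systems. A series of finite norm converges where $\sum_\mu|x^\mu|/\rho_\mu<1$. Leibniz' rule and $\binom{\alpha}{\alpha'}\leq\binom{|\alpha|}{|\alpha'|}$ give $\|\phi_1\phi_2\|\leq\|\phi_1\|\,\|\phi_2\|$, so these series form a Banach algebra. Hence composition with an analytic function is defined and Lipschitz on small balls about constants, uniformly in $\varepsilon$.

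A fixed analytic germ vanishing at $p$ has norm $O(\varepsilon)$, and restriction to $r=0$ does not increase the norm. Comparing coefficients gives $\|I_\mu\|\leq\rho_\mu$ and $\|\pa_\nu I_\mu\|\leq\rho_\mu/\rho_\nu$. For $I=I_r$ or $I=I_v$, therefore,
\begin{equation}
\|I\|\leq\varepsilon^2,\qquad \|\pa_AI\|\leq\varepsilon,\qquad \|\pa_rI\|\leq1,\qquad\|\pa_vI\|\leq1 .\label{ops}
\end{equation}

\end{document}
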